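\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{\mathbb C}
\renewcommand{\O}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\g}{\mathfrak g}
\newcommand{\f}{\varphi}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Av}{Av}
\newcommand{\id}{\mathrm{id}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{question}{Question}

\begin{document}
\title{Subvarieties of $\C^n$ with Rigid Complements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32M17, 32H02, 32Q28, 32M05}
\begin{abstract}
Every infinite analytic subvariety $X\subsetneq\C^n$, $n\ge2$, can be
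re-embedded so that the identity is the only holomorphic self-map of the
complement of rank at least $\codim X$. This bound is sharp. The same holds
in Stein manifolds with the density property. We also construct embeddings
with a prescribed finite group of symmetries.
\end{abstract}
\maketitle

\section{Introduction}

Let $X\subsetneq\C^n$, $n\ge2$, be an infinite analytic subvariety, and fix a
continuous family of holomorphic self-maps of $X$ with a locally compact,
second countable parameter space. Derksen, Kutzschebauch and Winkelmann
\cite[Theorem 4]{DKW} constructed an embedding $\f:X\to\C^n$ with the
following property. If $F:\C^n\to\C^n$ is a nondegenerate holomorphic map with
$F^{-1}(\f(X))=\f(X)$ which induces a member of the family, then $F=\id$. So
if $\Aut(X)$ is a Lie group, one can prevent all its non-trivial elements from
extending. For hypersurfaces they also obtained embeddings whose complement
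has a countable automorphism group.

Three problems remain.
\begin{enumerate}
\item Can one dispense with the family? The group $\Aut(X)$ is too large
for it already when $X=\C^2$.
\item Can the automorphism group of the complement always be made trivial?
For $X=\C^k$ and for hypersurfaces these are Questions 1 and 2 of \cite{DKW}.
\item Which other groups can be prescribed? For connected complex Lie groups
this is Question 3 of \cite{DKW}.
\end{enumerate}
We solve the first two problems, and the third one for compact and for
reductive groups.

Subvarieties are closed and analytic. They may be singular, and their dimension
is the largest dimension of a component. Embeddings are proper and holomorphic.
The \emph{rank} of a holomorphic map is the maximal rank of its differential,
and a self-map of an $n$-dimensional manifold is \emph{nondegenerate} if it
has rank $n$.

\begin{theorem}\label{thm:main}
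Let $M=\C^n$ with $n\ge2$, or more generally let $M$ be a connected Stein
manifold of dimension $n\ge2$ with the density property or the volume density
property. Let $X\subsetneq M$ be an infinite subvariety. Then there is an
embedding $\f:X\to M$ such that the identity is the only holomorphic map
\[
F:M\setminus\f(X)\longrightarrow M\setminus\f(X)
\]
of rank at least $n-\dim X$. One can take $\f$ arbitrarily close to the
inclusion on any given compact subset of $X$.
\end{theorem}

The density property means that the complete holomorphic vector fields
generate a dense Lie subalgebra of all holomorphic vector fields. The volume
density property is the same condition for the fields which preserve a given
holomorphic volume form. The space $\C^n$ has the density property \cite{AL},
and all linear algebraic groups have the volume density property (see
\cite{KK2}).

A nondegenerate self-map of $\C^n$ with $F^{-1}(\f(X))=\f(X)$ restricts to the
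complement. Hence Theorem~\ref{thm:main} contains the theorem quoted above,
with no condition on the induced map of $X$. It also answers Questions 1 and 2
of \cite{DKW}.

\begin{corollary}
For all $0<k<n$ there is an embedding $\f:\C^k\to\C^n$ such that
$\Aut(\C^n\setminus\f(\C^k))=\{\id\}$. Every non-empty hypersurface of $\C^n$,
$n\ge2$, can be re-embedded so that each holomorphic self-map of its
complement is constant or the identity.
\end{corollary}

In $\C^n$, and in every manifold with the density property, the rank in
Theorem~\ref{thm:main} cannot be lowered for any $X$
(Proposition~\ref{prop:sharp}). Finite sets have to be excluded because
$\Aut(M)$ is $k$-transitive for all $k$ (see \cite{V}, \cite{KK2}).

For discrete subsets of $\C^n$ the theorem goes back to Rosay and Rudin
\cite{RR}, whose constructions were carried over to Stein manifolds by
Winkelmann \cite{W}. In positive dimension, Buzzard and Forn\ae ss \cite{BF},
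Forstneri\v c \cite{F2}, and Borell and Kutzschebauch \cite{BK} found embeddings
whose complements are hyperbolic in the sense of Kobayashi or Eisenman. The
method of \cite{DKW} was developed further in \cite{BK} and by Kutzschebauch
and Lodin \cite{KL} to produce many non-equivalent embeddings. There the
variety is one whose automorphism group is a Lie group, or the product of such
a variety with an affine space.

From \cite{RR} we take the idea of confining holomorphic maps by obstacles in
successive shells. From \cite{BF}, \cite{F2} and \cite{BK} we take the use of
small discs as obstacles. The new point is the shape of the shells. In
\cite{RR} and \cite{DKW} they lie between spheres, and one concludes that $F$
is affine. We use an exhaustion of $M$ which from time to time swallows a very
large disc of an entire curve $\gamma$, while a function $f$ vanishing on
$\gamma$ hardly increases. Cauchy's formula then forces
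$(f\circ F\circ\gamma)'(0)=0$, and these equations characterize the identity
among non-constant maps. The argument needs no linear structure. It is also
insensitive to the points where $\gamma$ meets $\f(X)$, so $F$ never has to be
extended across $\f(X)$.

The construction can be made equivariant.

\begin{theorem}\label{thm:finite}
Let $G$ be a finite group and let $V=W_1\oplus W_2\oplus W_3$ be a sum of three
non-zero, faithful, finite-dimensional complex representations of $G$. Let
$X\subsetneq V$ be an invariant subvariety of positive dimension. Assume that
some component of maximal dimension contains a point $(w_1,w_2,w_3)$ such that
each $w_i$ has trivial isotropy group. Then there is an equivariant embedding
$\f:X\to V$ such that the nondegenerate holomorphic self-maps of
$V\setminus\f(X)$ are precisely the elements of $G$.
\end{theorem}

\begin{corollary}\label{cor:groups}
\textup{(a)} Let $X$ be a connected Stein manifold of positive dimension and
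$G$ a finite subgroup of $\Aut(X)$. Then $X$ has an embedding into some $\C^N$
such that an automorphism of $X$ extends to an automorphism of $\C^N$ if and
only if it lies in $G$.

\textup{(b)} A compact Lie group or a complex reductive group is the
automorphism group of the complement of a hypersurface in some $\C^n$, $n\ge2$,
if and only if it is finite. The hypersurface can then be taken biholomorphic
to $\C^{n-1}$.
\end{corollary}

Automorphism groups and all spaces of holomorphic maps carry the compact-open
topology.

\section{Basic tools}\label{sec:tools}

\subsection{The setting}
We prove Theorems~\ref{thm:main} and~\ref{thm:finite} together. In this section
and the next, $M$ is a connected Stein manifold of dimension $n\ge2$, $G$ is a
finite subgroup of $\Aut(M)$, and $h\not\equiv0$ is a $G$-invariant holomorphic
function. Put $Z=\{h=0\}$ and $M^\circ=M\setminus Z$. Let $\g$ be the Lie
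algebra generated by the complete invariant holomorphic vector fields. We
assume:
\begin{itemize}
\item[(H1)] $G$ acts freely on $M^\circ$.
\item[(H2)] For every invariant holomorphic vector field $\xi$ on $M$, the
field $h\xi$ lies in the closure of $\g$.
\item[(H3)] There is a proper holomorphic map $\C\to M$ whose image meets
$M^\circ$.
\end{itemize}
For Theorem~\ref{thm:main} one takes $G=\{e\}$ and $h=1$. Then (H2) is the
density property. Condition (H3) is obvious for $\C^n$. In general it follows
from the theorem of Andrist and Wold \cite{AW} that every open Riemann surface
immerses properly into every Stein manifold of dimension at least two with the
density or the volume density property. The changes needed for the volume
density property are given in Section~\ref{sec:volume}.

Fix $0\le d<n$ and put $q=n-d$. We call an invariant subvariety $Y\subset M$
of dimension $d$ \emph{admissible} in the following two cases:
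\begin{itemize}
\item $d>0$ and some $d$-dimensional component of $Y$ meets $M^\circ$;
\item $d=0$, $Y$ is infinite and $Z=\emptyset$.
\end{itemize}
In both cases, outside any compact set there is a point of $Y\cap M^\circ$ at
which $Y$ is smooth of dimension $d$.

Distances refer to a fixed complete Hermitian metric on $M$. We write $\cA$ for
the group of automorphisms of $M$ which commute with $G$. Recall that if
automorphisms converge to the identity uniformly near a compact set, then so do
their inverses.

\subsection{Convexity}
By a \emph{convex} set we mean a compact $\O(M)$-convex subset of $M$, and
hulls are $\O(M)$-convex hulls. The following facts are standard (see
\cite{F3}). An invariant convex set has a basis of invariant convex
neighbourhoods. Its complement is connected, since $n\ge2$. Holomorphic
functions, vector fields and forms defined near it are uniform limits on it of
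global ones (Oka--Weil). If a convex set is a disjoint union of two compact
sets, both are convex.

\begin{lemma}\label{lem:hull}
If $L$ is convex and $B$ is a compact subset of a subvariety $A$, then the hull
of $L\cup B$ lies in $L\cup A$.
\end{lemma}
\begin{proof}
For $p\notin L\cup A$ choose $f,u\in\O(M)$ with $f|_A=0$, $f(p)=u(p)=1$ and
$|u|<1$ on $L$. For large $k$ the function $fu^k$ separates $p$ from
$L\cup B$.
\end{proof}

\begin{definition}
Let $L$ be an invariant convex set, possibly empty. Compact sets
$P_1,\dots,P_k\subset M^\circ$ are \emph{separated from $L$} if $L$ and the
sets $gP_i$ ($g\in G$, $1\le i\le k$) are pairwise disjoint and their union is
convex.
\end{definition}

\begin{lemma}\label{lem:sep}
Let $L$ be an invariant convex set.
\begin{itemize}
\item[(a)] Every point of $M^\circ\setminus L$ is separated from $L$.
\item[(b)] Let $P_1,\dots,P_k$ be separated from $L$, and let each $P_i$ lie in
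a coordinate domain. Then there are an invariant convex neighbourhood $L'$ of
$L$ and neighbourhoods $N_i$ of $P_i$ with the following property. Any compact
sets $P_i'\subset N_i$ which are polynomially convex in the given coordinates
are separated from $L$ and from $L'$.
\item[(c)] Let $\pi:M\to\C^q$ be an invariant holomorphic map. Suppose that
$P_1,\dots,P_k$ lie in pairwise different fibres of $\pi$ and that each single
$P_i$ is separated from $L$. Then $P_1,\dots,P_k$ are separated from $L$.
\end{itemize}
\end{lemma}
\begin{proof}
(a) follows from (H1) and Lemma~\ref{lem:hull}.

(b) A small invariant convex neighbourhood $N$ of $L\cup\bigcup GP_i$ is a
disjoint union of compact neighbourhoods $L'$ of $L$ and $gN_i$ of $gP_i$, with
$N_i$ in the given coordinate domain and in $M^\circ$. The hull of
$C=L\cup\bigcup GP_i'$ lies in $N$. A point of $N\setminus C$ is separated from
$C$ by a function holomorphic near $N$. Indeed, on the piece of $N$ containing
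the point we use a polynomial in the coordinates, or a global function if the
piece is $L'$, and on the other pieces we use zero. By the Oka--Weil theorem
$C$ is convex. The same argument applies with $L'$ in place of $L$.

(c) Let $p$ lie outside $L\cup\bigcup GP_i$. We may assume that $p$ lies in
none of the fibres containing $P_2,\dots,P_k$. Apply Lemma~\ref{lem:hull} to
the convex set $L\cup GP_1$ and the union of these fibres.
\end{proof}

Let $\Delta\subset\C$ be the unit disc, and write points of $\C^n$ as
$(x,y)\in\C^d\times\C^q$. A \emph{cell} is an injective holomorphic map $\chi$
from a neighbourhood of $\bar\Delta^n$ to $M^\circ$. Its \emph{support} is
$|\chi|=\chi(\bar\Delta^n)$. Cells are called separated from $L$ if their
supports are. By Lemma~\ref{lem:sep}, every sufficiently small coordinate
polydisc about a point of $M^\circ\setminus L$ gives a cell separated from $L$.

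A \emph{disc} is a holomorphic map $\sigma:\Delta^d\to M$; for $d=0$ it is a
point. We compare discs by their uniform distance. The \emph{core} of a cell
$\chi$ is the disc $x\mapsto\chi(x/2,0)$.

\subsection{Automorphisms}
We need one result of Anders\'en--Lempert theory (\cite{AL}, \cite{FR}; see
\cite[Section 4.8]{F3}). Suppose that a vector field lies in the Lie algebra
generated by a set of complete holomorphic vector fields, and that its flow
exists on a compact set up to time $1$. Then its time-one map is a uniform
limit, on this compact set, of compositions of flow maps of those complete
fields.

\begin{lemma}\label{lem:flow}
Let $\chi$ be a cell separated from $L$. Let $v$ be an affine vector field on
$\C^n$ with flow $v^t$, and let $C$ be a compact set with
$v^t(C)\subset\Delta^n$ for $0\le t\le1$. Then some sequence in $\cA$ converges
uniformly to the identity near $L$ and to $\chi\circ v^1\circ\chi^{-1}$ near
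$\chi(C)$.
\end{lemma}
\begin{proof}
Define an invariant field $\xi$ near an invariant convex neighbourhood $N$ of
$L\cup G|\chi|$ by $\xi=0$ near $L$ and $\xi=g_*\chi_*v$ near $g|\chi|$. If $N$
is small, $\xi/h$ is holomorphic near $N$. By the Oka--Weil theorem and
averaging, it is a uniform limit on $N$ of global invariant fields. By (H2),
$\xi$ is therefore a uniform limit on $N$ of fields $\xi_k\in\g$.

The trajectories of $\xi$ starting in a small compact neighbourhood of
$L\cup\chi(C)$ stay in $\Int N$ up to time $1$. On this neighbourhood the
time-one maps of the $\xi_k$ converge to that of $\xi$. By the quoted result,
each of them is a limit of elements of $\cA$.
\end{proof}

The next lemma is an equivariant version of a well-known consequence of the
density property \cite{V}.

\begin{lemma}\label{lem:trans}
Let $L$ be an invariant convex set, $p,p'\in M^\circ\setminus L$, and
$A:T_pM\to T_{p'}M$ a linear isomorphism. Then there are $\alpha_k\in\cA$
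converging to the identity uniformly near $L$, with $\alpha_k(p)\to p'$ and
$d\alpha_k(p)\to A$.
\end{lemma}
\begin{proof}
Consider the germs of biholomorphic maps between points of $M^\circ\setminus L$
which are limits of sequences in $\cA$ converging to the identity near $L$.
This class is closed under composition. Let $\chi$ be a cell separated from
$L$. By Lemma~\ref{lem:flow} the class contains, in the coordinates $\chi$, the
translations between any two points of $\Delta^n$ and the germs at $0$ of all
linear maps $e^B$. Since $M^\circ\setminus L$ is connected, a finite chain of
translations leads from $p$ to $p'$. A linear map in a cell centred at $p'$
then corrects the differential.
\end{proof}

\begin{lemma}\label{lem:implant}
Let $\chi$ be a cell separated from $L$, let $Y$ be admissible and let
$\epsilon>0$. Then there is $\alpha\in\cA$ such that $\alpha$ and $\alpha^{-1}$
move the points of $L$ by less than $\epsilon$, and $\alpha(Y)$ is admissible
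and contains a disc at distance less than $\epsilon$ from the core of $\chi$.
\end{lemma}
\begin{proof}
Choose an invariant convex neighbourhood $L'$ of $L$ from which $\chi$ is still
separated. We construct $\alpha$ as a product $\alpha_2\alpha_1$ of two
automorphisms which are as close to the identity on $L'$ as we wish.

Take $p\in(Y\cap M^\circ)\setminus L'$ at which $Y$ is smooth of dimension $d$.
Apply Lemma~\ref{lem:trans} to an isomorphism $T_pM\to T_{\chi(0)}M$ which maps
$T_pY$ to $d\chi_0(\C^d\times0)$. We get $\alpha_1$ such that
$\chi^{-1}(\alpha_1(Y))$ contains a graph $y=u(x)$ through a point $(a,b)$ as
close to $0$ as we wish. For large $\lambda>0$ put
\[
v=\lambda\sum_{i=1}^d(x_i-a_i)\frac{\partial}{\partial x_i},\qquad
\tau(x)=\bigl(a+e^{-\lambda}x/2,\;u(a+e^{-\lambda}x/2)\bigr),
\]
and $C=\tau(\bar\Delta^d)$. Then $v^t(C)\subset\Delta^n$ for $0\le t\le1$, and
\[
v^1(\tau(x))=\bigl(a+x/2,\;u(a+e^{-\lambda}x/2)\bigr)
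\]
is uniformly close to $(x/2,0)$. Lemma~\ref{lem:flow} gives $\alpha_2$ such
that the disc $\alpha_2\circ\chi\circ\tau$ is close to the core. This disc is
injective and lies in $\alpha(Y)\cap M^\circ$, so $\alpha(Y)$ is admissible.
\end{proof}

\section{Rigid complements}

\subsection{Results}

\begin{theorem}\label{thm:general}
Assume \textup{(H1)--(H3)} and let $X\subset M$ be admissible. Then there are
an invariant open set $D\supset X$ and an equivariant biholomorphic map
$\Phi:D\to M$ such that $\Omega=M\setminus\Phi(X)$ has the following property.
Every holomorphic map $F:\Omega\to\Omega$ of rank at least $q$ with
$F(\Omega)\not\subset Z$ is the restriction of an element of $G$.

One can arrange that $D$ contains a given compact set and that $\Phi$ is
arbitrarily close to the identity there.
\end{theorem}

Since $X$ is closed in $D$, the map $\f=\Phi|_X$ is an embedding. For manifolds
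with the density property, Theorem~\ref{thm:main} is thus the case $G=\{e\}$,
$h=1$. Before the proof we check that the bound on the rank is optimal.

\begin{proposition}\label{prop:sharp}
Let $M$ have the density property and let $Y\subset M$ be any subvariety of
dimension $d$. Then $M\setminus Y$ has holomorphic self-maps of every rank
$r<n-d$.
\end{proposition}
\begin{proof}
There is an injective holomorphic map $s:\C^n\to M$ (Varolin \cite{V}). As
$\dim s^{-1}(Y)\le d<n-r$, the image of $s^{-1}(Y)$ under a linear projection
$\C^n\to\C^{n-r}$ has measure zero. So some fibre $E\simeq\C^r$ misses
$s^{-1}(Y)$. Compose a holomorphic map $M\to E$ of rank $r$ with $s$.
\end{proof}

\subsection{Test pairs}

\begin{definition}
A \emph{test pair} $(\gamma,f)$ consists of a holomorphic map $\gamma:\C\to M$
and an invariant holomorphic function $f$ on $M$ with $f\circ\gamma\equiv0$.
\end{definition}

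\begin{lemma}\label{lem:test}
Let $\Omega\subset M$ be a domain and $F:\Omega\to M$ a non-constant
holomorphic map with $F(\Omega)\not\subset Z$. Suppose that
$(f\circ F\circ\gamma)'(0)=0$ for all test pairs with $\gamma(0)\in\Omega$.
Then $F$ is the restriction of an element of $G$.
\end{lemma}
\begin{proof}
Suppose not. Then a generic point $p\in\Omega\cap M^\circ$ satisfies
$p'=F(p)\in M^\circ\setminus Gp$ and $dF_p\neq0$. Fix such a point and a vector
$w$ with $dF_p(w)\ne0$.

Let $\gamma_0$ be as in (H3). By Remmert's proper mapping theorem,
$\Gamma=G\gamma_0(\C)$ is a closed analytic curve. After translating the
parameter, $p_0=\gamma_0(0)$ lies in $M^\circ\setminus Gp'$ and
$\gamma_0'(0)\ne0$. We may also assume $p'\notin\Gamma$. Indeed,
Lemma~\ref{lem:trans} with $L=Gp_0$ gives $\beta\in\cA$ with
$\beta(p')\notin\Gamma$ and $\beta^{-1}(p_0)\in M^\circ$, and we replace
$\gamma_0$ by $\beta^{-1}\circ\gamma_0$.

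Now apply Lemma~\ref{lem:trans} with $L=Gp'$ to an isomorphism
$T_{p_0}M\to T_pM$ which sends $\gamma_0'(0)$ to $w$. Let $\alpha=\alpha_k$
with $k$ large and put $\gamma=\alpha\circ\gamma_0$. Then $\gamma(0)\in\Omega$,
the point $p_1=F(\gamma(0))$ is close to $p'$, and
$w_1=(F\circ\gamma)'(0)\neq0$. The point $\alpha^{-1}(p_1)$ is close to $p'$ as
well. Hence $Gp_1$ is a free orbit disjoint from the invariant curve
$\alpha(\Gamma)$. By Cartan's Theorem B and averaging, there is an invariant
function $f$ which vanishes on $\alpha(\Gamma)$ and has $df_{p_1}(w_1)\ne0$.
The test pair $(\gamma,f)$ contradicts the hypothesis.
\end{proof}

We now choose the exhaustion. It does not depend on $X$.

\begin{lemma}\label{lem:exh}
There are test pairs $(\gamma_j,f_j)$, numbers $c_j>0$, connected compact sets
$Q_j$ and invariant convex sets $K_m\subset\Int K_{m+1}$ ($j,m\ge1$) with the
following properties, where $R_j=jc_j$.
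\begin{enumerate}
\item The pairs $(\gamma_j,f_j)$ are dense in the space of all test pairs, and
each of them occurs for infinitely many $j$.
\item $\gamma_j(0)\in Q_j\subset K_{3j-2}$, and every compact subset of $M$
lies in $Q_j$ for all large $j$.
\item $\gamma_j(R_j\bar\Delta)\subset\Int K_{3j-1}$, and $|f_j|<c_j$ on
$K_{3j}$.
\end{enumerate}
The set $K_1$ can be taken arbitrarily large.
\end{lemma}
\begin{proof}
The space of test pairs is separable and metrizable, which gives (1). Choose
the $Q_j$ increasing and exhausting $M$, with $\gamma_j(0)\in Q_j$. Given
$K_{3j-3}$, where $K_0=\emptyset$, let $K_{3j-2}$ be any invariant convex set
with $K_{3j-3}\cup Q_j$ in its interior. Put $c_j=1+\max_{K_{3j-2}}|f_j|$.
Since $f_j$ vanishes on $G\gamma_j(\C)$, the hull of
$K_{3j-2}\cup G\gamma_j(R_j\bar\Delta)$ lies in the open set $\{|f_j|<c_j\}$.
Inside this open set, take an invariant convex neighbourhood $K_{3j-1}$ of the
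hull and an invariant convex neighbourhood $K_{3j}$ of $K_{3j-1}$.
\end{proof}

\subsection{Barriers}
By a \emph{compact family} we mean a finite union of compact subsets of spaces
$\O(U,M)$ of holomorphic maps. Here $U$ is a connected complex manifold, which
may vary from one subset to another.

\begin{definition}
A map $F:U\to M$ \emph{crosses} a disc $\sigma$ if there are $z,x$ such that
$F(z)=\sigma(x)$ and the images of $dF_z$ and $d\sigma_x$ span $T_{F(z)}M$. A
finite set of discs is a \emph{barrier} for a family $\cF$ if every $F\in\cF$
crosses one of them.
\end{definition}

By the implicit function theorem, crossing is an open condition on the pair
$(F,\sigma)$. Hence a barrier for a compact family remains a barrier when its
discs are perturbed by a sufficiently small amount.

\begin{proposition}\label{prop:barrier}
Let $K$ be an invariant convex set and $O$ an open neighbourhood of $K$. Let
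$Y$ be admissible, $Y_*\subset Y$ compact and $\epsilon>0$. Let $\cF$ be a
compact family of maps of rank at least $q$. Assume that the image of every
$F\in\cF$ meets each of the three sets
\[
K,\qquad M\setminus K,\qquad M\setminus(Y\cup Z).
\]
Then there is $\alpha\in\cA$ such that
\begin{enumerate}
\item $\alpha$ and $\alpha^{-1}$ move the points of $K\cup Y_*$ by less than
$\epsilon$;
\item $\alpha(Y)$ is admissible and contains a barrier for $\cF$ whose discs
lie in a compact subset of $O$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $L$ be the hull of $K\cup GY_*$. It is invariant, and $L\subset K\cup Y$ by
Lemma~\ref{lem:hull}.

Let $F\in\cF$. At a generic point $z$ we have $F(z)\in M^\circ$, and $dF_z$ has
rank at least $q$. Invariant functions have arbitrary differentials at a point
of $M^\circ$. So there is an invariant holomorphic map $\pi:M\to\C^q$ such that
$\pi\circ F$ has rank $q$. The same $\pi$ works for a compact neighbourhood of
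$F$ in $\cF$. Thus $\cF=\cF^1\cup\dots\cup\cF^s$ with compact families $\cF^i$,
and there are invariant maps $\pi_i$ such that $\pi_i\circ F$ has rank $q$ for
all $F\in\cF^i$.

By induction on $i$ we construct a finite system of cells, separated from $L$
and with supports in $O$, whose cores form a barrier for
$\cF^1\cup\dots\cup\cF^i$. Let $E$ be the union of the $G$-translates of the
supports chosen before step $i$. Then $L_1=L\cup E$ is invariant and convex,
and $O\setminus E$ is an open neighbourhood of $K$.

Let $F\in\cF^i$. Its image is connected, meets $K$ and is not contained in $K$.
Therefore the open set $F^{-1}(O\setminus(E\cup K))$ is not empty. The set
$F^{-1}(Y\cup Z)$ and the critical set of $\pi_i\circ F$ are nowhere dense. So
we find a point $z$ at which $\pi_i\circ F$ is a submersion and
\[
F(z)\in(O\cap M^\circ)\setminus L_1 .
\]
Choose a cell $\chi$ with $\chi(0)=F(z)$ and $|\chi|\subset O$, separated from
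$L_1$, such that $\pi_i\circ\chi(x,y)$ is an injective function of $y$ alone.
Then $F$ crosses the core of $\chi$. By compactness, the cores of finitely many
such cells $\chi_1,\dots,\chi_k$ form a barrier for $\cF^i$.

These cells may overlap, so we modify them. Choose $y_1,\dots,y_k\in\Delta^q$
near $0$ such that the discs $x\mapsto\chi_l(x/2,y_l)$ still form a barrier for
$\cF^i$ and the sets $\chi_l(\bar\Delta^d\times\{y_l\})$ lie in pairwise
different fibres of $\pi_i$. By Lemma~\ref{lem:sep}(b) and (c), these sets are
separated from $L_1$. By (b) again, so are the cells
$(x,y)\mapsto\chi_l(x,y_l+ty)$ for small $t>0$. We add these cells to the
system. This completes the induction.

Denote the final system by $\psi_1,\dots,\psi_r$. It is separated from some
invariant convex neighbourhood $L'$ of $L$. For $l=1,\dots,r$ apply
Lemma~\ref{lem:implant} to the cell $\psi_l$, the convex set
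$L'\cup G|\psi_1|\cup\dots\cup G|\psi_{l-1}|$, and the image of $Y$ under the
automorphisms already chosen. A disc close to the core of $\psi_l$ lies in a
compact subset of $\Int|\psi_l|$, so the later automorphisms move it as little
as we wish. If all approximations are close enough, the product of the $r$
automorphisms has properties (1) and (2).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}
Fix the data of Lemma~\ref{lem:exh}. We construct inductively numbers
$\epsilon_m>0$, automorphisms $\alpha_m\in\cA$, compact families $\cF_m$ and
barriers $\Sigma_m$ for $\cF_m$. We write
\[
\Phi_m=\alpha_m\circ\dots\circ\alpha_1,\qquad Y_m=\Phi_m(X).
\]
Every $Y_m$ will be admissible, and the discs of $\Sigma_m$ will lie in a
compact subset of $Y_m\cap\Int K_{m+1}$. We start with $\Phi_0=\id$,
$\epsilon_0=1$ and $K_0=\cF_0=\Sigma_0=\emptyset$. The $m$-th step has three
parts.

\medskip\noindent
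\emph{(A) Source domains.} This part is carried out only if $m=3j-1$.

If $\gamma_j(0)\in Y_{m-1}$, put $T_j=\emptyset$. Otherwise
$\gamma_j^{-1}(Y_{m-1})$ is a closed discrete subset of $\C$ which misses $0$.
Take a closed disc about $0$, with radius strictly between $2R_j/3$ and $R_j$,
whose boundary avoids this subset. Remove small open discs about the finitely
many points of the subset inside it, and call the remaining compact set $T_j$.
If the removed discs are small enough, then $0\in\Int T_j$ and
$\int_{\partial T_j}|\zeta|^{-2}|d\zeta|\le4\pi/R_j$. Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
|u'(0)|\le\frac{2}{R_j}\max_{T_j}|u|
\quad\text{for every $u$ holomorphic near $T_j$.}
\end{equation}

Let $W$ be the component of $\Int K_m$ which contains $Q_j$. It also contains
$\gamma_j(R_j\bar\Delta)$. The compact set
\[
B_j=\gamma_j(T_j)\cup\{z\in Q_j:\dist(z,Y_{m-1})\ge1/m\}
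\]
lies in the connected open set $W\setminus Y_{m-1}$. So we can choose non-empty
connected open sets
\[
B_j\subset U_{j,m}\Subset U_{j,m+1}\Subset U_{j,m+2}\Subset\cdots,
\]
all contained in one compact set $S_j\subset W\setminus Y_{m-1}$.

\medskip\noindent
\emph{(B) The number $\epsilon_m$.} Write
$K_m'=\{z:\dist(z,M\setminus K_m)>2\epsilon_m\}$. Choose
$\epsilon_m\le\epsilon_{m-1}/2$ so small that
\begin{itemize}
\item[(i)] $K_m'$ contains $K_{m-1}$ and the discs of $\Sigma_{m-1}$;
\item[(ii)] $\Sigma_{m-1}$ remains a barrier for $\cF_{m-1}$ when its discs are
perturbed by at most $2\epsilon_m$;
\item[(iii)] if $m=3j-1$, then $S_j\subset K_m'$ and
$\dist(S_j,Y_{m-1})>2\epsilon_m$.
\end{itemize}

\medskip\noindent
\emph{(C) The automorphism $\alpha_m$.} For each $j$ with $3j-1\le m$, let
$\cF_{j,m}$ be the set of holomorphic maps $F:U_{j,m+1}\to M$ such that
\begin{itemize}
\item[(a)] $F(U_{j,m+1})\subset K_{m+2}$;
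\item[(b)] $F(\overline{U}_{j,m})\not\subset\Int K_{m+1}$;
\item[(c)] at some point $p\in\overline{U}_{j,m}$ we have
\[
F(p)\in K_m,\qquad \dist(F(p),Y_{m-1}\cup Z)\ge\tfrac1m,\qquad
\|\Lambda^qdF_p\|\ge\tfrac1m .
\]
\end{itemize}
These conditions are closed, so $\cF_{j,m}$ is compact by (a) and Montel's
theorem. Let $\cF_m$ be the union of the $\cF_{j,m}$. By (b) and (c),
Proposition~\ref{prop:barrier} applies to $\cF_m$ with
\[
K=K_m,\quad O=\Int K_{m+1},\quad Y=Y_{m-1},\quad
Y_*=\Phi_{m-1}(X\cap K_m),\quad\epsilon=\epsilon_m .
\]
It yields $\alpha_m$ and $\Sigma_m$, and the step is complete.

\medskip\noindent
\emph{The limit.} Here we follow \cite{FGR} and \cite{F2}. The maps
$\alpha_k^{\pm1}$ move the points of $K_k$ by less than $\epsilon_k$, and
$\sum_{k\ge m}\epsilon_k\le2\epsilon_m$. By induction, for $z\in K_m'$ and
$k\ge m$,
\begin{equation}\label{eq:tail}
\alpha_k\cdots\alpha_m(z)\ \text{ and }\
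\alpha_m^{-1}\cdots\alpha_k^{-1}(z)
\ \text{ lie within $2\epsilon_m$ of $z$,}
\end{equation}
and hence in $K_m$. It follows that $\Phi_k$ converges uniformly on the open
set $\Phi_{m-1}^{-1}(K_m')$. Let $D$ be the union of these sets and
$\Phi:D\to M$ the limit. By (i), $D$ consists of the points $z$ for which the
sequence $\Phi_k(z)$ is bounded. So $D$ is invariant and $\Phi$ is equivariant.
For $x\in X$ the choice of $Y_*$ makes $\Phi_k(x)$ a Cauchy sequence. Hence
$X\subset D$.

By (i) and \eqref{eq:tail} with $m+1$ in place of $m$, we have
\[
\Phi_k^{-1}(K_{m-1})\subset\Phi_m^{-1}(K_m)\subset D\qquad(k>m).
\]
By Montel's theorem, every subsequence of $(\Phi_k^{-1})$ has a further
subsequence converging to a map $M\to D$. Such a limit is a two-sided inverse
of $\Phi$. Thus $\Phi:D\to M$ is biholomorphic and $\Phi_k^{-1}\to\Phi^{-1}$
locally uniformly. Taking $K_1$ large and $\epsilon_1$ small gives the last
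assertion of the theorem.

The domain $\Omega=M\setminus\Phi(X)$ has three properties.
\begin{itemize}
\item[(P1)] \emph{$S_j\subset\Omega$ for all $j$.} For $z\in S_j$ and $m=3j-1$,
the point $\Phi_{m-1}\Phi^{-1}(z)$ lies within $2\epsilon_m$ of $z$. By (iii)
it is not in $Y_{m-1}$.
\item[(P2)] \emph{No member of $\cF_m$ has its image in $\Omega$.} For
$\sigma\in\Sigma_m$, the disc $\Phi\circ\Phi_m^{-1}\circ\sigma$ lies in
$\Phi(X)$ and is within $2\epsilon_{m+1}$ of $\sigma$. By (ii) these discs form
a barrier for $\cF_m$.
\item[(P3)] \emph{Every point of $\Omega$ has a neighbourhood which misses
$Y_m$ for all large $m$.} This holds because $\Phi_m^{-1}\to\Phi^{-1}$ locally
uniformly and $X$ is closed.
\end{itemize}

\medskip\noindent
\emph{Rigidity.} Let $F:\Omega\to\Omega$ have rank at least $q$, with
$F(\Omega)\not\subset Z$. Choose $p\in\Omega$ such that $F(p)\notin Z$ and
$dF_p$ has rank at least $q$. Apply (P3) to $p$ and to $F(p)$. We find $j_0$
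such that for all $j\ge j_0$ the point $p$ lies in $B_j$ and satisfies (c) for
every $m\ge3j-1$.

Fix $j\ge j_0$. By (P1), $F$ is defined on $S_j$. By (P2), its restriction to
$U_{j,m+1}$ is not in $\cF_{j,m}$. So (a) and (b) cannot both hold, and
\[
F(U_{j,m+1})\subset K_{m+2}\ \Longrightarrow\ F(U_{j,m})\subset K_{m+1}
\qquad(m\ge3j-1).
\]
The left side is true for large $m$, since $F(S_j)$ is compact. Descending
induction gives $F(U_{j,3j-1})\subset K_{3j}$. By Lemma~\ref{lem:exh}(3),
\begin{equation}\label{eq:bound}
|f_j\circ F\circ\gamma_j|<c_j\quad\text{on }T_j\qquad(j\ge j_0).
\end{equation}

Now let $(\gamma,f)$ be one of the pairs of Lemma~\ref{lem:exh}, with
$\gamma(0)\in\Omega$. It equals $(\gamma_j,f_j)$ for infinitely many $j$. For
all large such $j$ we have $T_j\neq\emptyset$ by (P3). Then \eqref{eq:cauchy}
and \eqref{eq:bound} give
\[
|(f\circ F\circ\gamma)'(0)|\le\frac{2c_j}{R_j}=\frac2j .
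\]
So this derivative is zero. By density and continuity it is zero for every test
pair with $\gamma(0)\in\Omega$. As $q\ge1$, the map $F$ is not constant, and
Lemma~\ref{lem:test} shows that it is the restriction of an element of $G$.
\qed

\subsection{The volume preserving case}\label{sec:volume}
We complete the proof of Theorem~\ref{thm:main}. Let $M$ have the volume
density property for a form $\omega$, and take $G=\{e\}$, $h=1$. Hypothesis
(H2) was used only in Lemma~\ref{lem:flow}. We now allow only those cells for
which $\chi^*\omega$ is a constant multiple of $dz_1\wedge\dots\wedge dz_n$.
This class is stable under affine changes of the variables. Four modifications
are needed.

First, Lemma~\ref{lem:flow} holds for affine fields $v$ of divergence zero. The
contraction of $\chi^*\omega$ with $v$ is a closed polynomial form, so it equals
$d\beta$ for a polynomial $(n-2)$-form $\beta$. Approximate the form which is
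$0$ near $L$ and $\chi_*\beta$ near $|\chi|$ by global holomorphic forms
$\beta_k$. The fields whose contractions with $\omega$ are the $d\beta_k$ have
divergence zero and approximate $\xi$. The volume density property now replaces
(H2).

Second, Lemma~\ref{lem:trans} holds for maps $A$ which preserve $\omega$. The
translations in its proof preserve $\omega$, and $SL_n(\C)$ is generated by
exponentials of trace-free matrices. This suffices for
Lemmas~\ref{lem:implant} and~\ref{lem:test}, where $A$ is constrained only on a
proper subspace.

Third, in Lemma~\ref{lem:implant} we add
$-\lambda\frac dq\sum_i(y_i-b_i)\,\partial/\partial y_i$ to $v$. The new field
has divergence zero. The added term only moves the $y$-coordinate towards $b$,
so the proof goes through.

Fourth, the cells in the proof of Proposition~\ref{prop:barrier} can be taken
in the allowed class. For $d\ge1$, replace the coordinate $x_1$ by a primitive,
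with respect to $x_1$, of the coefficient of $\omega$. For $d=0$, every small
allowed cell has the required property.

The rest of the proof is unchanged. \qed

\section{Prescribing finite groups}

To deduce Theorem~\ref{thm:finite} we have to verify (H2). The commutator
identity in the following proof is the one used by Kaliman and Kutzschebauch in
their criterion for the density property \cite{KK1}.

\begin{proposition}\label{prop:dens}
Let $G$, $V$ and $(w_1,w_2,w_3)$ be as in Theorem~\ref{thm:finite}. There is an
invariant polynomial $h$ with $h(w_1,w_2,w_3)\neq0$ such that $(V,G,h)$
satisfies \textup{(H1)--(H3)}.
\end{proposition}
\begin{proof}
Write $x,y,z$ for the variables of $W_1,W_2,W_3$. Put $R=\C[x,y,z]^G$,
$R_{xz}=\C[x,z]^G$ and $R_{yz}=\C[y,z]^G$, and let $\Av$ denote averaging over
$G$. Choose a linear form $\ell(z)$ which separates the points of $Gw_3$, and
put
\[
\delta(z)=\prod_{g\ne g'}\bigl(\ell(gz)-\ell(g'z)\bigr).
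\]
This polynomial is invariant, $\delta(w_3)\ne0$, and $G$ acts freely where
$\delta\neq0$.

For a polynomial $\phi$ on $V$, apply Cramer's rule to the Vandermonde system
$\phi\circ g=\sum_{i=0}^{|G|-1}\psi_i\,(\ell\circ g)^i$, $g\in G$. Its solutions
$\psi_i$ are invariant rational functions, and the square of its determinant is
$\pm\delta$. Hence
\begin{equation}\label{eq:cramer}
\delta\phi=\sum_i\phi_i\ell^i\quad\text{with }\phi_i\in R,
\end{equation}
and $\phi_i\in R_{xz}$ if $\phi$ does not involve $y$. For $\phi\in\C[x]$ and
$\psi\in\C[y,z]$ this gives
$\delta\Av(\phi\psi)=\sum_i\phi_i\Av(\ell^i\psi)$. So $\delta R$ lies in the
span of the products $rs$ with $r\in R_{yz}$ and $s\in R_{xz}$.

Choose a polynomial $P(z)$ which is $1$ at $w_3$ and $0$ on the rest of $Gw_3$.
Let $x_1$ be one of a system of linear coordinates on $W_1$, and put
\[
\theta=\Av(P\,\partial/\partial x_1),\qquad u=\Av(Px_1),\qquad c=\theta(u).
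\]
Then $c$ is an invariant polynomial in $z$ with $c(w_3)=|G|^{-2}$.

Let $\eta$ be an invariant field tangent to $W_2$ whose coefficients are
polynomials in $z$. Let $r\in R_{yz}$ and $s\in R_{xz}$. The invariant fields
$r\theta$ and $ru\theta$ are complete, since they fix $(y,z)$ and are affine in
$x$. The invariant fields $s\eta$ and $su\eta$ are complete, since they fix
$(x,z)$ and do not depend on $y$. As $\eta(u)=0$,
\[
[r\theta,su\eta]-[ru\theta,s\eta]=rs\,c\,\eta .
\]
Therefore $c\,\delta R\,\eta\subset\g$.

Now let $\xi$ be any invariant polynomial field tangent to $W_2$. Apply
\eqref{eq:cramer} to its coefficients and average. This gives
\[
\delta\xi=\sum_{i,k}\phi_{ik}\Av(\ell^i\,\partial/\partial y_k)
\quad\text{with }\phi_{ik}\in R .
\]
The averaged fields have the form of $\eta$ above. Hence $h_2\xi\in\g$, where
$h_2=c\,\delta^2$.

Permuting the three summands cyclically, we obtain invariant polynomials $h_1$
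and $h_3$ with the corresponding property for $W_1$ and $W_3$. Put
$h=h_1h_2h_3$. It does not vanish at $(w_1,w_2,w_3)$, and (H1) holds because
$\delta$ divides $h$. Every invariant polynomial field $\xi$ is a sum of
invariant fields tangent to the three summands, so $h\xi\in\g$. Taylor
expansion gives (H2). A line through $(w_1,w_2,w_3)$ gives (H3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
With $h$ as in Proposition~\ref{prop:dens}, the variety $X$ is admissible. The
image of a nondegenerate map is not contained in $Z$. So by
Theorem~\ref{thm:general} every nondegenerate self-map of the complement lies
in $G$. Conversely, $G$ preserves $\f(X)$ because $\f$ is equivariant.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:groups}]
(a) Let $\iota:X\to\C^m$ be an embedding. Then $x\mapsto(\iota(gx))_{g\in G}$
is an equivariant embedding into a sum $W$ of $m$ copies of the regular
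representation. A generic point of $X$ has trivial isotropy group. So
Theorem~\ref{thm:finite} applies to the diagonal embedding of $X$ into $W^3$.
The elements of $G$ extend linearly. Any automorphism of $W^3$ which preserves
$\f(X)$ restricts to the complement and therefore lies in $G$.

(b) Let $G$ be finite and let $W$ be its regular representation. Apply
Theorem~\ref{thm:finite} to the hyperplane $W^3$ in
$W\oplus W\oplus(W\oplus\C)$, where $G$ acts trivially on $\C$.

For the converse we combine arguments from \cite{DKW} and \cite{HI}. Let
$\Omega\subset\C^n$ be the complement of a hypersurface, and suppose that
$\Aut(\Omega)$ is a compact or reductive Lie group of positive dimension. Then
it contains a circle, generated by a holomorphic vector field $\xi$. The
manifold $\Omega$ is Stein, and all plurisubharmonic functions on it which are
bounded above are constant. By \cite[Corollary 2.2]{F1}, on such a manifold a
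holomorphic field which is complete in real time is complete in complex time.
So $\xi$ generates a holomorphic $\C^*$-action.

If this action has a non-constant invariant holomorphic function $f$, then the
fields $f^k\xi$ are complete and linearly independent. If it has none, the
slice theorem \cite{S} shows that $\Omega$ is a vector bundle over the unique
closed orbit. Then $\Omega$ is biholomorphic to $\C^n$ or to
$\C^*\times\C^{n-1}$. In all cases the complete fields span an
infinite-dimensional space, which is impossible if $\Aut(\Omega)$ is a Lie
group.
\end{proof}

The last argument shows that the automorphism group of a hypersurface
complement, if it is a Lie group, contains no circle. A connected Lie group
without circles need not be trivial, so part of Question 3 of \cite{DKW}
remains open.

\begin{question}
Is there a hypersurface $X\subset\C^n$ with
$\Aut(\C^n\setminus X)\simeq(\C,+)$?
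\end{question}

\begin{question}
Does Corollary~\ref{cor:groups}(a) hold for countable subgroups of $\Aut(X)$?
\end{question}

\end{document}
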